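\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\of}{{:}}
\newcommand{\rb}{\twoheadrightarrow_{\beta}}
\newcommand{\rbe}{\twoheadrightarrow_{\beta\eta}}
\newcommand{\re}{\twoheadrightarrow_{\eta}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\none}{\mathsf{none}}
\newcommand{\some}{\mathsf{some}}
\newcommand{\back}{\mathsf{back}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\It}{\mathsf{It}}
\newcommand{\child}{\mathsf{child}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
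\newcommand{\Fcap}{\mathrm{F}_{\cap}}

\title{Recursors in System F}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We encode every strictly positive data type in pure System F together with its \emph{recursor}, so that the computation rules hold as $\beta\eta$-reductions on open terms. In particular, System F has a type of natural numbers on which the predecessor of $\suc\,x$ reduces to $x$ in a constant number of steps, and G\"odel's System T embeds in System F with all its reductions. Encodings of this kind were previously obtained by adding recursive types or dependent intersections. We also show that $\eta$ is indispensable: with $\beta$ alone no type carries a recursor, even in the presence of strong conjunction. This proves a conjecture of Sp{\l}awski and Urzyczyn. As an application, we give a term of System F that computes the minimum of two Church numerals in a number of $\beta$-steps linear in that minimum.
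\end{abstract}

\section{Introduction}

This paper shows that primitive recursion, with its usual computation rules, is already present in the polymorphic $\lambda$-calculus.

The question is part of a long effort to find out which additions a type theory really needs. The $\Delta$-framework of Honsell, Liquori, Stolze and Scagnetto \cite{HLSS} adds to LF strong conjunction \cite{Pot}, strong disjunction and relevant implication. The rules of these \emph{proof-functional} connectives compare the \emph{essences} of proofs, \textit{i.e.}\ their untyped skeletons, up to $\eta$. Recursive inclusions between types can be declared there as constants, although, as those authors observe, careless declarations make $\Omega$ an essence. They also point to the work of Stump \cite{Stu}, who uses Miquel's implicit products \cite{Miq} and Kopylov's dependent intersections \cite{Kop} to derive data types instead of declaring them.

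Such connectives are brought in because the classical polymorphic encodings \cite{BB,GLT} lack two things: induction and recursion. Geuvers \cite{Geu01} proved that induction is not derivable in second-order dependent type theory, whatever the encoding. Recursion has been thought to need an extension as well. To see the difficulty, compare the rules for the iterator and for the recursor:
\[
\It(a,b,\suc\,x)\to b\ \It(a,b,x)
\qquad\qquad
\Rec(a,b,\suc\,x)\to b\ x\ \Rec(a,b,x).
\]
Church numerals satisfy the first rule for a variable $x$. They satisfy the second only for closed numerals, because $x$ has to be taken apart and rebuilt. Girard, Lafont and Taylor call this ``a defect of system F'' \cite[Chapter~11]{GLT}, and Parigot \cite{Par} showed that the resulting cost of the predecessor is inherent in Church's representation. The known remedies leave System F. They use recursive types \cite{Men,Par,ACP}, primitive inductive types, or dependent intersections \cite{FBS}.

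Sp{\l}awski and Urzyczyn \cite{SU} asked whether a different encoding could do better. They proved that positive recursive types, with the rule $\mathsf{Unfold}\,(\mathsf{Fold}\,x)\to x$, cannot be defined in System F by $\beta$-reduction, because a $\beta$-retract of a type is never deeper than that type. Systems with recursors are equivalent to this calculus only up to $\beta\eta$, so the argument does not reach them. They conjectured that recursors cannot be defined by $\beta$-reduction either. To our knowledge, both this conjecture and the corresponding question for $\beta\eta$ have remained open, already for the natural numbers.

We show that the two questions have opposite answers on the natural numbers.
\begin{itemize}
\item With $\beta\eta$, System F defines the recursor of every strictly positive data type (Theorem~\ref{th:rec}). For the natural numbers the type is
\[
\forall Q.\forall I.\ I\to(I\to Q)\to(I\to Q\to Q)\to
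\bigl(I\to(\forall J.(J\to I)\to(I\to J)\to Q)\to Q\bigr)\to Q .
\]
\item With $\beta$ alone, no type has a successor with a left inverse, other than the identity. This remains true when strong conjunction is added (Theorem~\ref{th:beta}). Hence the conjecture holds.
\end{itemize}
So what makes recursion possible is the $\eta$-rule, and proof-functional connectives are not needed for it.

The encoding also improves a well-known complexity bound. Maurey's untyped term computes the minimum $k$ of two Church numerals in $O(k)$ steps, but Krivine \cite{Kri87} proved that it cannot be given the expected type in System F. David \cite{Dav} found a typable term that takes $O(k\log k)$ steps, and we know of no better bound. We obtain $O(k)$, counting only $\beta$-steps (Theorem~\ref{th:min}).

Our constructors are those of B\"ohm and Berarducci \cite{BB}, except that a datum is folded against a \emph{stream} of algebras, one for each level. A similar idea underlies the hyperfunctions of Launchbury, Krsti\'c and Sauerwein \cite{LKS}, which are typed recursively. The new ingredient is a representation of streams, without recursive types, in which pushing an element and then dropping it gives back the original stream up to $\eta$. The negative result combines the saturated-set semantics of System F \cite{Kri93} with a colouring of types. The idea of looking at the depth of types is taken from \cite{SU}.

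\smallskip\noindent\textbf{Synopsis.} Section~\ref{sec:enc} gives the encoding, its computation rules, and the negative result. Section~\ref{sec:ex} contains examples and applications. Section~\ref{sec:future} describes what remains open. The proofs not given in the text are in the Appendix.

\section{System F with recursors}\label{sec:enc}

We use System F \textit{\`a la} Church:
\[
A ::= X \mid A\to A \mid \forall X.A
\qquad\qquad
M ::= x \mid \lambda x\of A.M \mid M\,M \mid \Lambda X.M \mid M\,A .
\]
There are $\beta$-rules and $\eta$-rules for both abstractions. The $\eta$-rules are $\lambda x\of A.M\,x\to M$ and $\Lambda X.M\,X\to M$, where the bound variable is not free in $M$. On well-typed terms, $\beta$ and $\beta\eta$ are strongly normalizing and confluent \cite{GLT,Geu92}. We write $M\circ N$ for $\lambda z.M\,(N\,z)$, we omit annotations that are clear from the context, and we always rename bound variables to avoid capture.

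A \emph{telescope} $\Delta$ is a finite sequence of type variables $Y$ and declarations $y\of B$. We write $\lambda\Delta.M$ for the iterated abstraction, $\forall\Delta.C$ for its type when $M:C$, and $M\,\Delta$ for the application of $M$ to the variables of $\Delta$.

A \emph{strictly positive signature} in a type variable $\alpha$ is a list of constructor types $H_1(\alpha),\dots,H_k(\alpha)$ of the form
\[
H_c(\alpha)\;=\;\vec A_c\to(\forall\Delta_{c1}.\alpha)\to\dots\to(\forall\Delta_{cr_c}.\alpha)\to\alpha ,
\]
where $\alpha$ occurs neither in the types $\vec A_c$ nor in the telescopes $\Delta_{cl}$. Other type variables may occur as parameters. Natural numbers, lists, binary trees and Brouwer ordinals all have such signatures. We fix one for the rest of this section. A \emph{$Q$-algebra} is a list of terms $g_c:H_c(Q)$, for $1\le c\le k$.

\subsection{The encoding}

Put
\[
\begin{array}{rcl}
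K(Q,I)&=&\forall J.\,(J\to I)\to(I\to J)\to Q,\\[1mm]
\mu&=&\forall Q.\forall I.\ I\to(I\to H_1(Q))\to\dots\to(I\to H_k(Q))\to(I\to K(Q,I)\to Q)\to Q .
\end{array}
\]
A \emph{$Q$-state} is a list $s=(I,e,\vec h,t)$, consisting of a type $I$ and terms
\[
e:I,\qquad h_c:I\to H_c(Q)\quad(1\le c\le k),\qquad t:I\to K(Q,I)\to Q .
\]
We write $M\,Q\,s$ for $M\,Q\,I\,e\,\vec h\,t$, and $\lambda s$ for $\Lambda I.\lambda e.\lambda\vec h.\lambda t$.

A state represents a stream of algebras. The type $I$ is a type of positions, $e$ is the current position, and $\vec h$ assigns an algebra to each position. The term $t\,e$ passes to its continuation the type $J$ of positions of the \emph{tail}, with maps $u:J\to I$ and $v:I\to J$. The tail is then obtained by restricting the state along $u$ and $v$. The operations on states are defined in Figure~\ref{fig:states}.

\begin{figure}[t]
\small
Let $s=(I,e,\vec h,t)$ be a $Q$-state, $\vec g$ a $Q$-algebra, $u:J\to I$, $v:I\to J$, and $\kappa:K(Q,J)$.
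\[
\begin{array}{rcl}
\multicolumn{3}{l}{\mbox{Transport, restriction, and running $M:\mu$ on the tail}}\\[1mm]
\kappa^{u,v}&=&\Lambda Y.\lambda u'\of Y{\to}I.\lambda v'\of I{\to}Y.\ \kappa\,Y\,(v\circ u')\,(v'\circ u)\\[1mm]
s|_{J,u,v}&=&\bigl(J,\ \ v\,e,\ \ (h_c\circ u)_c,\ \ \lambda p\of J.\lambda\kappa\of K(Q,J).\ t\,(u\,p)\,\kappa^{u,v}\bigr)\\[1mm]
\nxt(M,s)&=&t\,e\,\bigl(\Lambda J.\lambda u\of J{\to}I.\lambda v\of I{\to}J.\ M\,Q\,s|_{J,u,v}\bigr)\\[3mm]
\multicolumn{3}{l}{\mbox{Constant states, where $\one=\forall X.X\to X$, $\star=\Lambda X.\lambda z\of X.z$, and $\id=\lambda z\of\one.z$}}\\[1mm]
\const(\vec g)&=&\bigl(\one,\ \ \star,\ \ (\lambda p\of\one.\,g_c)_c,\ \ \lambda p\of\one.\lambda\kappa\of K(Q,\one).\ \kappa\,\one\,\id\,\id\bigr)\\[3mm]
\multicolumn{3}{l}{\mbox{Adding one position, where $I^+=\forall X.X\to(I\to X)\to X$}}\\[1mm]
\none&=&\Lambda X.\lambda a.\lambda b.\ a\\[1mm]
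\some&=&\lambda p\of I.\Lambda X.\lambda a.\lambda b.\ b\,p\\[1mm]
\back&=&\lambda q\of I^+.\ q\,I\,e\,(\lambda p\of I.p)\\[1mm]
\push(\vec g,s)&=&\bigl(I^+,\ \ \none,\ \ (\lambda q\of I^+.\ q\,H_c(Q)\,g_c\,h_c)_c,\\[1mm]
&&\ \ \lambda q\of I^+.\lambda\kappa\of K(Q,I^+).\ q\,Q\,(\kappa\,I\,\some\,\back)\,(\lambda p\of I.\ t\,p\,\kappa^{\back,\some})\bigr)
\end{array}
\]
\caption{The operations on states}\label{fig:states}
\end{figure}

With the usual existential encoding of streams, the tail of a pushed stream has the enlarged type of positions, and so differs from the original stream. Here the pushed state hands back the \emph{old} type $I$. This is what makes the second part of the next lemma possible.

\begin{lemma}[Tails]\label{lem:tails}
For every $M:\mu$, every $Q$-algebra $\vec g$ and every $Q$-state $s$:
\begin{enumerate}
\item $\nxt(M,\const(\vec g))\rb M\,Q\,\const(\vec g)$;
\item $\nxt(M,\push(\vec g,s))\rbe M\,Q\,s$.
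\end{enumerate}
\end{lemma}

A constructor applies the algebra at the current position, and runs its recursive arguments on the tail. The iterator runs a datum on a constant state:
\[
\begin{array}{rcl}
\con_c&=&\lambda\vec a.\lambda\vec x.\Lambda Q.\lambda s.\ \ h_c\,e\ \vec a\ \bigl(\lambda\Delta_{cl}.\,\nxt(x_l\,\Delta_{cl},\,s)\bigr)_{l\le r_c}\quad:\ H_c(\mu),\\[1mm]
\It[\vec g,M]&=&M\,Q\,\const(\vec g)\quad:\ Q .
\end{array}
\]
Here $(N_l)_{l\le r}$ stands for the sequence of arguments $N_1\cdots N_r$.

\begin{theorem}[Iteration]\label{th:it}
$\It[\vec g,\con_c\,\vec a\,\vec x]\ \rb\ g_c\ \vec a\ \bigl(\lambda\Delta_{cl}.\,\It[\vec g,x_l\,\Delta_{cl}]\bigr)_{l\le r_c}$.
\end{theorem}

To extract a recursive argument, we push an algebra that selects it. For $l\le r_c$, put
\[
\child_{cl}[M]\;=\;\lambda\Delta_{cl}.\Lambda Q.\lambda s.\ M\,Q\,\push(\vec g,s)\quad:\ \forall\Delta_{cl}.\mu ,
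\]
where $g_c=\lambda\vec a.\lambda\vec y.\,y_l\,\Delta_{cl}$, and $g_d=h_d\,e$ for $d\neq c$.

\begin{theorem}[Projection]\label{th:proj}
$\child_{cl}[\con_c\,\vec a\,\vec x]\ \rbe\ x_l$.
\end{theorem}

The recursor is now an iteration at type $\mu\to C$. Given terms
\[
f_c\ :\ \vec A_c\to(\forall\Delta_{cl}.\mu)_{l\le r_c}\to(\forall\Delta_{cl}.C)_{l\le r_c}\to C ,
\]
put $\Rec[\vec f,M]=\It[\vec g,M]\ M$, where $\vec g$ is the $(\mu\to C)$-algebra
\[
g_c\;=\;\lambda\vec a.\lambda\vec y.\lambda m\of\mu.\ \ f_c\ \vec a\ \bigl(\child_{cl}[m]\bigr)_{l\le r_c}\
\bigl(\lambda\Delta_{cl}.\ y_l\,\Delta_{cl}\,(\child_{cl}[m]\,\Delta_{cl})\bigr)_{l\le r_c}.
\]

\begin{theorem}[Recursion]\label{th:rec}
For every type $C$ and all well-typed terms $\vec f,\vec a,\vec x$, open or closed,
\[
\Rec[\vec f,\con_c\,\vec a\,\vec x]\ \rbe\ f_c\ \vec a\ \vec x\ \bigl(\lambda\Delta_{cl}.\,\Rec[\vec f,x_l\,\Delta_{cl}]\bigr)_{l\le r_c}.
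\]
The number of steps is positive, and depends only on the signature and on $c$.
\end{theorem}

\subsection{The role of $\eta$}

Theorem~\ref{th:proj} uses $\eta$, and no encoding can avoid it. We prove this for essences, and in a stronger type system. Let $\Fcap$ be the type assignment system for pure $\lambda$-terms with types
\[
A::=X\mid A\to A\mid A\cap A\mid\forall X.A ,
\]
and with the variable rule and the usual introduction and elimination rules for $\to$, $\cap$ and $\forall$. There is no universal type and no subtyping rule. The essence of a term of System F is obtained by erasing annotations, type abstractions and type applications. It has the same type in $\Fcap$, and $\beta$-convertible terms have $\beta$-convertible essences.

\begin{theorem}[No proper $\beta$-retractions]\label{th:beta}
Let $\Gamma\vdash S:\sigma\to\sigma$ and $\Gamma\vdash P:\sigma\to\sigma$ in $\Fcap$, and let $x$ be a variable not declared in $\Gamma$. If $P\,(S\,x)=_\beta x$, then $S\,x=_\beta x$.
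\end{theorem}

The proof interprets $S$ and $P$ in two models that agree on all types shallower than $\sigma$. At $\sigma$ itself they differ in one respect only: the first contains $x$, and the second does not.

\begin{corollary}[The conjecture of Sp{\l}awski and Urzyczyn]\label{cor:su}
In System F there are no type $N$ and terms $Z:N$, $S:N\to N$ and $R:N\to(N\to N\to N)\to N\to N$ such that
\[
R\,a\,b\,(S\,x)=_\beta b\,x\,(R\,a\,b\,x)
\]
for fresh variables $a,b,x$.
\end{corollary}

\begin{proof}
Pass to essences. The term $P=R\,Z\,(\lambda y.\lambda w.y)$ satisfies $P\,(S\,x)=_\beta x$, so $S\,x=_\beta x$ by Theorem~\ref{th:beta}. Then $W=R\,a\,b\,x$ satisfies $W=_\beta b\,x\,W$. But $W$ is typable in System F, so it has a normal form, and this would be a proper subterm of itself.
\end{proof}

\section{Examples}\label{sec:ex}

\noindent\textbf{Natural numbers.} The signature $H_1(\alpha)=\alpha$, $H_2(\alpha)=\alpha\to\alpha$ gives the type displayed in the Introduction. We call it $N$, with constructors $\zero$ and $\suc$. The predecessor is $\child_{21}$, and $\child_{21}[\suc\,x]\rbe x$ in a constant number of steps.

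\begin{corollary}[System T]
G\"odel's System T, with its recursor, translates into System F so that each reduction step is simulated by at least one $\beta\eta$-step.
\end{corollary}

\begin{proof}
Translate the base type by $N$, the constructors by $\zero$ and $\suc$, and $\Rec(a,b,M)$ by $\Rec[a,b,M]$. The translation commutes with substitution. Steps at the root are simulated by Theorem~\ref{th:rec}. Steps in subterms are simulated because $a$, $b$ and $M$ all occur in $\Rec[a,b,M]$.
\end{proof}

\noindent\textbf{Recursive types.} Take a single constructor of type $(\forall\Delta.\alpha)\to\alpha$. With $\mathsf{Fold}=\con_1$ and $\mathsf{Unfold}=\lambda m.\child_{11}[m]$, we get $\mathsf{Unfold}\,(\mathsf{Fold}\,x)\rbe x$. For instance, for every type $B$ there is a type $\mu$ of which $B\to\mu$ is a $\beta\eta$-retract. So the depth theorem of \cite{SU} has no analogue for $\beta\eta$. Similarly, one constructor of type $\alpha\to\alpha\to\alpha$ gives a closed type with a pairing function and both projections.

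\smallskip\noindent\textbf{Streams.} Coiteration can be combined with an exact constructor. Let
\[
G=\forall R.\,(\forall X.X\to(X\to A)\to(X\to X)\to R)\to R,
\]
and take constructors $\mathsf{cons}:A\to\alpha\to\alpha$ and $\mathsf{gen}:G\to\alpha$. For $x:X$, $o:X\to A$ and $n:X\to X$, put
\[
\begin{array}{rcl}
\mathsf{unfold}[x,o,n]&=&\mathsf{gen}\,(\Lambda R.\lambda w.\ w\,X\,x\,o\,n),\\[1mm]
\mathsf{hd}[M]&=&\Rec[\lambda a\,y\,r.\,a,\ \ \lambda g.\,g\,A\,(\Lambda X.\lambda x\,o\,n.\ o\,x),\ \ M],\\[1mm]
\mathsf{tl}[M]&=&\Rec[\lambda a\,y\,r.\,y,\ \ \lambda g.\,g\,\mu\,(\Lambda X.\lambda x\,o\,n.\ \mathsf{unfold}[n\,x,o,n]),\ \ M].
\end{array}
\]
By Theorem~\ref{th:rec}, the head and tail of $\mathsf{cons}\,a\,y$ reduce to $a$ and $y$. Those of $\mathsf{unfold}[x,o,n]$ reduce to $o\,x$ and $\mathsf{unfold}[n\,x,o,n]$.

\smallskip\noindent\textbf{The minimum of two Church numerals.} Let $\Nat=\forall X.(X\to X)\to X\to X$, and let $\overline n$ be the $n$-th Church numeral. We iterate on the first argument, and convert the second to $N$ so that it can be inspected one constructor at a time:
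\[
\begin{array}{rcl}
\mathsf{inf}&=&\lambda m\of\Nat.\lambda n\of\Nat.\Lambda X.\lambda f\of X{\to}X.\lambda z\of X.\ \ m\,(N\to X)\ \step\ (\lambda y\of N.z)\ (n\,N\,\suc\,\zero),\\[1mm]
\step&=&\lambda r\of N{\to}X.\lambda y\of N.\ \Rec[z,\ \lambda x\of N.\lambda w\of X.\,f\,(r\,x),\ y].
\end{array}
\]
Without $\eta$, each predecessor leaves an $\eta$-expansion behind. These do not accumulate, because a variable has only finitely many $\beta$-normal $\eta$-expansions of a given type.

\begin{theorem}[Minimum in linear time]\label{th:min}
The term $\mathsf{inf}$ has type $\Nat\to\Nat\to\Nat$. There is a constant $D$ such that, for all $m,n$ and $k=\min(m,n)$, the term $\mathsf{inf}\ \overline m\ \overline n$ reduces to $\overline k$ in at most $D\,(k+1)$ $\beta$-steps.
\end{theorem}

The bound counts the contractions of the reduction described in the proof, which is not the leftmost one.

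\section{Limits and Future Work}\label{sec:future}

The encoding is available in every calculus that contains System F with $\beta\eta$. It provides recursion but not induction, which by \cite{Geu01} requires more than second-order dependent types. The constant bound of Theorem~\ref{th:rec} concerns terms of the form $\con_c\,\vec a\,\vec x$. We make no claim about data that have been normalized beforehand.

The $\beta\eta$-question remains open for positive types that are not strictly positive. The simplest case is whether some type $\mu$ has $(\mu\to X)\to X$ as a retract. Our method does not apply to it. In $\child_{cl}$, the state on which the recursive argument is to be run is known before the datum is run, so it can be extended by $\push$. Under a double negation, that state is supplied only afterwards. We also leave open whether Theorem~\ref{th:beta} survives the addition of strong disjunction.

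\appendix
\section{Appendix}

\subsection{The computation rules}

We first check the types in Figure~\ref{fig:states}. In $\kappa^{u,v}$ we have $v\circ u':Y\to J$ and $v'\circ u:J\to Y$, so $\kappa^{u,v}:K(Q,I)$. Hence $s|_{J,u,v}$ is a $Q$-state with type of positions $J$. The last argument of $t$ in $\nxt(M,s)$ therefore has type $K(Q,I)$, and $\nxt(M,s):Q$.

In $\push(\vec g,s)$ we have $\some:I\to I^+$ and $\back:I^+\to I$. For $\kappa:K(Q,I^+)$ this gives $\kappa\,I\,\some\,\back:Q$ and $\kappa^{\back,\some}:K(Q,I)$. So $\push(\vec g,s)$ is a $Q$-state, and clearly so is $\const(\vec g)$. The types of $\con_c$, $\It$, $\child_{cl}$ and $\Rec$ follow.

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
(1) Write $\const(\vec g)=(\one,\star,\vec h,t)$. Since $t\,p\,\kappa\rb\kappa\,\one\,\id\,\id$ for all $p$ and $\kappa$,
\[
\nxt(M,\const(\vec g))\ \rb\ M\,Q\,\const(\vec g)|_{\one,\id,\id}.
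\]
The components of the restricted state reduce as follows:
\[
\begin{array}{rcl}
\id\,\star&\rb&\star,\\[1mm]
h_c\circ\id&\rb&\lambda p.\,g_c,\\[1mm]
\lambda p.\lambda\kappa.\ t\,(\id\,p)\,\kappa^{\id,\id}&\rb&\lambda p.\lambda\kappa.\ \kappa\,\one\,(\id\circ\id)\,(\id\circ\id)
\ \ \rb\ \ \lambda p.\lambda\kappa.\ \kappa\,\one\,\id\,\id .
\end{array}
\]
These are the components of $\const(\vec g)$.

(2) Write $s=(I,e,\vec h,t)$ and $\push(\vec g,s)=(I^+,\none,\vec h^+,t^+)$. Directly from the definitions,
\begin{equation}\label{eq:push}
\begin{array}{lcl@{\qquad}lcl}
\back\,\none&\rb&e,&\back\,(\some\,p)&\rb&p,\\[1mm]
h_c^+\,\none&\rb&g_c,&h_c^+\,(\some\,p)&\rb&h_c\,p,\\[1mm]
t^+\,\none\,\kappa&\rb&\kappa\,I\,\some\,\back,&t^+\,(\some\,p)\,\kappa&\rb&t\,p\,\kappa^{\back,\some}.
\end{array}
\end{equation}
By the rule for $t^+\,\none$,
\[
\nxt(M,\push(\vec g,s))\ \rb\ M\,Q\,\push(\vec g,s)|_{I,\some,\back}.
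\]
The restricted state has type of positions $I$. Its current position is $\back\,\none\rb e$, and its algebras are $h^+_c\circ\some\rb\lambda p.\,h_c\,p\re h_c$. Its last component is
\[
\lambda p.\lambda\kappa.\ t^+\,(\some\,p)\,\kappa^{\some,\back}\ \ \rb\ \ \lambda p.\lambda\kappa.\ t\,p\,(\kappa^{\some,\back})^{\back,\some}.
\]
The two transports cancel:
\[
\begin{array}{rcl}
(\kappa^{\some,\back})^{\back,\some}
&=&\Lambda Y.\lambda u'.\lambda v'.\ \kappa^{\some,\back}\ Y\,(\some\circ u')\,(v'\circ\back)\\[1mm]
&\rb&\Lambda Y.\lambda u'.\lambda v'.\ \kappa\,Y\,(\back\circ(\some\circ u'))\,((v'\circ\back)\circ\some)\\[1mm]
&\rb&\Lambda Y.\lambda u'.\lambda v'.\ \kappa\,Y\,(\lambda y.\,u'\,y)\,(\lambda p'.\,v'\,p')\\[1mm]
&\re&\kappa .
\end{array}
\]
So the last component reduces to $\lambda p.\lambda\kappa.\,t\,p\,\kappa\re t$, and the restricted state reduces to $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:it}]
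We have
\[
\con_c\,\vec a\,\vec x\ Q\ \const(\vec g)\ \rb\ (\lambda p.g_c)\,\star\ \vec a\ \bigl(\lambda\Delta_{cl}.\,\nxt(x_l\,\Delta_{cl},\const(\vec g))\bigr)_{l\le r_c}.
\]
Contract the head redex, and apply Lemma~\ref{lem:tails}(1) to each of the last $r_c$ arguments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:proj}]
We reduce under the prefix $\lambda\Delta_{cl}.\Lambda Q.\lambda s$. Let $s^+=\push(\vec g,s)$, with $\vec g$ as in the definition of $\child_{cl}$. By \eqref{eq:push}, the definition of $g_c$, and Lemma~\ref{lem:tails}(2),
\[
\begin{array}{rcl}
\con_c\,\vec a\,\vec x\ Q\ s^+
&\rb&g_c\ \vec a\ \bigl(\lambda\Delta_{cj}.\,\nxt(x_j\,\Delta_{cj},s^+)\bigr)_{j\le r_c}\\[1mm]
&\rb&\nxt(x_l\,\Delta_{cl},s^+)\\[1mm]
&\rbe&x_l\,\Delta_{cl}\,Q\,s .
\end{array}
\]
Finally, $\lambda\Delta_{cl}.\Lambda Q.\lambda s.\ x_l\,\Delta_{cl}\,Q\,s\re x_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rec}]
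Let $M=\con_c\,\vec a\,\vec x$, and let $\vec g$ be as in the definition of $\Rec$. By Theorem~\ref{th:it}, the definition of $g_c$, and Theorem~\ref{th:proj},
\[
\begin{array}{rcl}
\Rec[\vec f,M]
&\rb&g_c\ \vec a\ \bigl(\lambda\Delta_{cl}.\,\It[\vec g,x_l\,\Delta_{cl}]\bigr)_{l}\ M\\[1mm]
&\rb&f_c\ \vec a\ \bigl(\child_{cl}[M]\bigr)_{l}\ \bigl(\lambda\Delta_{cl}.\,\It[\vec g,x_l\,\Delta_{cl}]\,(\child_{cl}[M]\,\Delta_{cl})\bigr)_{l}\\[1mm]
&\rbe&f_c\ \vec a\ \vec x\ \bigl(\lambda\Delta_{cl}.\,\It[\vec g,x_l\,\Delta_{cl}]\,(x_l\,\Delta_{cl})\bigr)_{l}.
\end{array}
\]
This is the required term, and at least one step has been taken. Fix such a reduction for the case where $C$, $\vec f$, $\vec a$ and $\vec x$ are variables. Every other case is a substitution instance of it, with the same number of steps.
\end{proof}

\subsection{Proof of Theorem~\ref{th:beta}}

Terms are now pure $\lambda$-terms. Let $[x]$ be the $\beta$-equivalence class of the given variable $x$. Let $\mathcal N$ be the set of terms that are $\beta$-equal to some $y\,M_1\cdots M_n$, where $y$ is a variable and either $y\neq x$ or $n>0$. By confluence, $\mathcal N$ is disjoint from $[x]$, and no abstraction belongs to $[x]$. A \emph{candidate} is a set of terms that contains $\mathcal N$ and is closed under $=_\beta$.

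A \emph{coloured type} is a type in which each arrow is black or red. For $\gamma\in\{b,r\}$, we write $A^\gamma$ for $A$ with all its arrows of colour $\gamma$. We fix a set of \emph{banned} coloured types, to be chosen later.

An \emph{environment} $\xi$ maps each type variable to a pair $(T,U)$, where $T$ is a coloured type and $U$ is a candidate. We write $A\xi$ for the result of substituting the first components in $A$. Coloured types are interpreted as follows:
\[
\begin{array}{rcl}
\sem X\xi&=&\mbox{the second component of }\xi(X),\\[1mm]
\sem{A\cap B}\xi&=&\sem A\xi\cap\sem B\xi,\\[1mm]
\sem{\forall X.A}\xi&=&\bigcap_{(T,U)}\sem A\xi[X\mapsto(T,U)],\\[1mm]
\sem{A\to B}\xi&=&\{M\mid M\,M'\in\sem B\xi\mbox{ for all }M'\in\sem A\xi\},\\
&&\mbox{with $[x]$ removed if the coloured type $(A\to B)\xi$ is banned.}
\end{array}
\]
By induction, each $\sem A\xi$ is a candidate, and it depends only on the values of $\xi$ at the free variables of $A$.

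\begin{lemma}[Soundness]\label{lem:sound}
Whatever the set of banned types:
\begin{enumerate}
\item $\sem{A[B/X]}\xi=\sem A\xi[X\mapsto(B\xi,\sem B\xi)]$, and likewise for simultaneous substitutions.
\item Let $\Gamma'\vdash M:A$ in $\Fcap$, and let $\gamma$ be a colour. If $\rho$ is a substitution with $\rho(y)\in\sem{B^\gamma}\xi$ for all $y\of B$ in $\Gamma'$, then $M\rho\in\sem{A^\gamma}\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is proved by induction on $A$. When $A$ is an arrow, the same coloured type is tested for being banned on both sides.

(2) is proved by induction on the derivation, for all $\xi$ and $\rho$. Introduction of $\to$ uses closure under $=_\beta$, and the fact that an abstraction is not in $[x]$. Elimination of $\forall$ uses (1), since $(A[B/X])^\gamma=A^\gamma[B^\gamma/X]$. The other rules follow at once from the definition.
\end{proof}

Let $\xi_0(X)=(X,\mathcal N\cup[x])$ for all $X$, and put $U_\gamma=\sem{\sigma^\gamma}\xi_0$. The variables declared in $\Gamma$ belong to every candidate. So, by Lemma~\ref{lem:sound},
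\begin{equation}\label{eq:pres}
\mbox{for both colours $\gamma$, if $M\in U_\gamma$, then $S\,M\in U_\gamma$ and $P\,M\in U_\gamma$.}
\end{equation}

Rename the bound variables of $\sigma$ so that they are distinct from each other and from its free variables. The \emph{components} of $\sigma$ are the variables and arrow types that are reached from its root through $\cap$ and $\forall$ only. The variables bound on the way are called \emph{generic}. An environment is \emph{standard} if it agrees with $\xi_0$ on the free variables of $\sigma$. Then
\begin{equation}\label{eq:comp}
U_\gamma=\bigcap\,\{\sem{C^\gamma}\xi\mid C\mbox{ a component of }\sigma,\ \xi\mbox{ standard}\}.
\end{equation}

\smallskip\noindent\textbf{Case 1: some component is a variable.} Ban nothing. By \eqref{eq:comp} with $\xi=\xi_0$, we have $U_b\subseteq\mathcal N\cup[x]$. Take a fresh variable $y\neq x$. Then $y\in U_b$, so $S\,y$ and $P\,y$ lie in $\mathcal N\cup[x]$ by \eqref{eq:pres}. Hence
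\[
P\,y=_\beta w\,M_1\cdots M_p
\qquad\mbox{and}\qquad
S\,x=_\beta w'\,M'_1\cdots M'_q
\]
for some variables $w,w'$. By confluence, $w$ is free in $P\,y$, so $w\neq x$. Substitute $S\,x$ for $y$ in the first equation. The result is $\beta$-equal to $x$ only if $w=y$, $p=q=0$ and $w'=x$. Thus $S\,x=_\beta x$.

\smallskip\noindent\textbf{Case 2: all components are arrow types.} Say that $C'$ is an \emph{instance} of $C$ if it is obtained from $C$ by substituting types for generic variables. Choose a minimal set $\mathcal C$ of components such that every component is an instance of a member of $\mathcal C$. By minimality, no member of $\mathcal C$ is an instance of another. By Lemma~\ref{lem:sound}(1), equation \eqref{eq:comp} remains true when $C$ ranges over $\mathcal C$ only.

The \emph{depth} of an arrow in a type is the number of arrows on the path from the root to it, itself included. Let $d$ be the greatest depth of an arrow in a member of $\mathcal C$, and suppose that it is attained in $C_0\in\mathcal C$ at position $\pi$. We ban a coloured type if and only if
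\begin{center}
its underlying type is $C_0$, and its arrow at position $\pi$ is red.
\end{center}
We establish three facts.

(a) \emph{$x\in U_b$.} Let $C\in\mathcal C$, and let $\xi$ be standard. Every term $x\,M$ lies in every candidate, so it suffices to show that $C^b\xi$ is not banned. If its underlying type is $C_0$, then $C_0$ is an instance of $C$, and so $C=C_0$. Its arrow at $\pi$ is then an arrow of $C_0^b$, which is black.

(b) \emph{$x\notin U_r$.} Indeed, $C_0^r\xi_0=C_0^r$ is banned.

(c) \emph{$U_b\setminus[x]\subseteq U_r$.} We claim that $\sem{A^b}\xi=\sem{A^r}\xi$ for every $\xi$, provided that all arrows of $A$ have depth less than $d$. The proof is by induction on $A$, and only the case of an arrow type needs comment. The coloured types $A^b\xi$ and $A^r\xi$ have the same underlying type, and differ only in the colours of arrows of depth less than $d$. The arrow of $C_0$ at $\pi$ has depth $d$. So either both are banned or neither is, and the claim follows. Now let $A\to B$ belong to $\mathcal C$. The claim applies to $A$ and to $B$, so $\sem{(A\to B)^b}\xi$ and $\sem{(A\to B)^r}\xi$ agree outside $[x]$. This proves (c).

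By (a) and \eqref{eq:pres}, we have $S\,x\in U_b$. Suppose that $S\,x\neq_\beta x$. Then $S\,x\in U_r$ by (c), and so $P\,(S\,x)\in U_r$ by \eqref{eq:pres}. Since $U_r$ is closed under $=_\beta$, this gives $x\in U_r$, contradicting (b). \qed

\subsection{Proof of Theorem~\ref{th:min}}

The typing is immediate from the definitions. Let $\mathcal E$ be the set of $\beta$-normal terms of type $N$ that $\eta$-reduce to the variable $x:N$. We write $E(M)$ for $E[M/x]$.

The set $\mathcal E$ is finite. Indeed, a $\beta$-normal $\eta$-expansion of a variable $y:B$ has the form $\lambda\Delta.\,y\,\Delta'$. Here $B=\forall\Delta.B'$, and $\Delta'$ is $\Delta$ with each term variable replaced by a $\beta$-normal $\eta$-expansion of itself. The types of those variables are smaller than $B$, so finiteness follows by induction on $B$.

Let $E\in\mathcal E$, and let $r:N\to X$ be a variable. By Theorem~\ref{th:rec},
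\[
\step\ r\ E(\suc\,x)\ =_{\beta\eta}\ f\,(r\,x)
\qquad\mbox{and}\qquad
\step\ r\ E(\zero)\ =_{\beta\eta}\ z .
\]
An $\eta$-step from a $\beta$-normal term gives a $\beta$-normal term. So, by confluence, the $\beta$-normal forms of the two left-hand sides $\eta$-reduce to the right-hand sides. Since $X$ is a type variable, a term of type $X$ is not an abstraction. Hence these normal forms are $f\,(r\,E')$, for some $E'\in\mathcal E$, and $z$. As $\mathcal E$ is finite, there is a constant $D_0$ such that, for every $E\in\mathcal E$,
\begin{equation}\label{eq:round}
\step\ r\ E(\suc\,x)\rb f\,(r\,E')
\qquad\mbox{and}\qquad
\step\ r\ E(\zero)\rb z
\end{equation}
in at most $D_0$ steps. The same bound holds after substituting terms for $r$ and $x$.

Put $r_0=\lambda y.z$ and $r_{i+1}=\step\ r_i$. In eight $\beta$-steps,
\[
\mathsf{inf}\ \overline m\ \overline n\ \rb\ \Lambda X.\lambda f.\lambda z.\ r_m\,(\suc^n\,\zero).
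\]
Start with $E=x$ and apply the first reduction of \eqref{eq:round} $k$ times. In at most $D_0k$ steps, the body becomes
\[
f^k\bigl(r_{m-k}\ E(\suc^{n-k}\,\zero)\bigr)
\]
for some $E\in\mathcal E$. If $k=m$, the inner term reduces to $z$ in one step. Otherwise $k=n<m$, and it reduces to $z$ in at most $D_0$ steps by the second reduction of \eqref{eq:round}. In both cases the result is $\overline k$, and we may take $D=D_0+9$. \qed

\end{document}
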